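\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\sA}{\mathscr A}\newcommand{\sB}{\mathscr B}\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}\newcommand{\sE}{\mathscr E}\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}\newcommand{\sJ}{\mathscr J}\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}\newcommand{\sN}{\mathscr N}\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}\newcommand{\sW}{\mathscr W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bM}{\partial M}
\newcommand{\ip}[1]{\langle #1\rangle}
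\newcommand{\Obs}{\operatorname{Obs}^{cl}}
\newcommand{\Obt}{\widetilde{\operatorname{Obs}}{}^{cl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Ham}{Ham}

\begin{document}
\title[Factorization algebras for general bulk-boundary systems]{Factorization Algebras for Bulk-Boundary Systems without a Topological Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rabinovich constructed a $P_0$ factorization algebra of observables for classical Batalin--Vilkovisky theories that are topological in the direction normal to the boundary. We remove this hypothesis. For a theory with linear boundary conditions on a manifold with boundary or corners, the observables form a factorization algebra, and those with smooth first derivative form a $P_0$ factorization algebra. We prove that the two are filtered quasi-isomorphic if and only if their linear parts are quasi-isomorphic. We verify this criterion for every Lagrangian boundary condition of Shapiro--Lopatinskii type, and we show that for scale-invariant systems this ellipticity is necessary. The examples include non-abelian Yang--Mills theory with Dirichlet or Neumann conditions.

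We also answer a question of Rabinovich. For every Lagrangian boundary condition, elliptic or not, the complex of local functionals has a quasi-isomorphic subcomplex which is a shifted dg Lie algebra under the BV bracket.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Costello and Gwilliam \cite{CG1,CG2} associate a $P_0$ factorization algebra to every elliptic classical Batalin--Vilkovisky (BV) theory on a manifold without boundary. Rabinovich \cite{Rab20}, building on Butson and Yoo \cite{BY}, extended the construction to manifolds with boundary for field theories which are topological normal to the boundary (TNBFTs). This class contains Chern--Simons theory and the Poisson sigma model. It does not contain the scalar field or Yang--Mills theory in general dimension. The need for further analysis beyond this class is noted in \cite{GRW}, and the construction of defects in \cite{CEG} takes observables for general boundary conditions as an input. In this paper we treat the general case, and we determine exactly when Rabinovich's theorem holds.

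\subsection{Summary of Results}

\subsubsection*{Factorization Algebras of Observables}
A bulk-boundary system (Definition \ref{def:system}) consists of a BV theory with fields $\sE$ and a subsheaf $\sF\subset\sE$ of fields satisfying a boundary condition. We assume neither ellipticity nor a product structure near the boundary. Let $\Obs(U)$ be the algebra of formal functions on $\sF(U)$, and let $\Obt(U)$ be the subalgebra of functions with smooth first derivative. Both are filtered by Taylor degree.

\begin{thmx}\label{A}
Let $(\sE,\sF)$ be a bulk-boundary system on a manifold with corners.
\begin{enumerate}
\item $\Obs$ is a factorization algebra, and $\Obt$ is a $P_0$ factorization algebra.
\item For an open set $U$, the inclusion $\Obt(U)\to\Obs(U)$ is a filtered quasi-isomorphism if and only if the map
\begin{equation}\label{eq:lin}
\sF_c(U)[1]\longrightarrow\sF(U)^\vee
\end{equation}
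given by the BV pairing is a quasi-isomorphism.
\end{enumerate}
\end{thmx}

We call the system \emph{regular} if \eqref{eq:lin} is a quasi-isomorphism for all $U$. This is a local condition on the linearized theory.

The difficulty in (2) is that $\Obt$ is an intersection of subcomplexes, one for each argument of a multilinear form, and intersections need not respect quasi-isomorphisms. The proofs in \cite{CG2,Rab20} use homotopies which preserve all of these subcomplexes at once. We show instead that the intersection is always a homotopy intersection (Lemma \ref{lem:split}). The device is a decomposition according to which argument has the highest frequency, as in Bony's paraproduct \cite{Bony}.

\subsubsection*{Elliptic Boundary Conditions}
Section \ref{sec:systems} defines \emph{Lagrangian} and \emph{elliptic} boundary conditions. The first notion is algebraic. The second is the Shapiro--Lopatinskii condition for complexes.

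\begin{thmx}\label{B}
On a manifold with boundary, a bulk-boundary system with an elliptic Lagrangian boundary condition is regular. Conversely, a regular system on a half-space with homogeneous constant-coefficient linearization is elliptic.
\end{thmx}

The first assertion is a version with boundary of the Atiyah--Bott lemma \cite{AB}. Its analytic input is Boutet de Monvel's calculus \cite{BdM,Grubb,RS}, applied to complexes as in \cite{RS,SS}.

A TNBFT with boundary condition $\sL$ is always Lagrangian, and it is elliptic exactly when the complex $\sL$ is. Thus Theorems \ref{A} and \ref{B} contain the main theorem of \cite[\S4]{Rab20}. Ellipticity of $\sL$ is not listed among the hypotheses there, but it enters the proof through \cite{GRW}, and Section \ref{sec:CS} shows that it cannot be omitted.

\subsubsection*{Local Functionals}
In the presence of a boundary, the BV bracket of two local functionals is in general undefined. Rabinovich asks whether some quasi-isomorphic complex carries a compatible Lie bracket \cite[\S1.1, \S3]{Rab20}. A candidate is the subcomplex $\sO_{ham}\subset\sO_{loc}$ of local functionals with smooth first derivative. These are the differentiable functionals of Regge and Teitelboim \cite{RT}, whose closure under brackets goes back to \cite{BH}. Their comparison with all local functionals is left open in \cite{Rab20}.

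\begin{thmx}\label{C}
For a bulk-boundary system with a Lagrangian boundary condition, $\sO_{ham}[-1]$ is a presheaf of dg Lie algebras, and $\sO_{ham}(U)\to\sO_{loc}(U)$ is a filtered quasi-isomorphism for every open set $U$.
\end{thmx}

No ellipticity is needed, so this applies to every system considered in \cite{Rab20}.

Our boundary conditions are linear, as are those of \cite{Rab20}. Theorems \ref{B} and \ref{C} concern smooth boundaries only. We do not discuss quantization, which is developed for TNBFTs in \cite{GRW,Rab21}.

\subsection{Conventions}
Throughout, $M$ is a second-countable $n$-manifold with corners. When we speak of local, Lagrangian or elliptic boundary conditions, $M$ is a manifold with boundary, with a fixed collar $\bM\times[0,\epsilon)$ and normal coordinate $t$. Bundles are graded and have finite total rank. Script letters denote sheaves of smooth sections, and the subscript $c$ denotes compact support. Differential operators have bounded order and are smooth up to the boundary. Koszul signs which play no role are written $\pm$.

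\subsection{Functional-Analytic Conventions}
As in \cite{Rab20}, we regard complexes of convenient vector spaces \cite{KM} as complexes of differentiable vector spaces \cite[Appendix B]{CG1}. Thus $V$ is \emph{acyclic} if $C^\infty(X,V)$ is exact for every manifold $X$ without boundary. By partitions of unity, this can be checked on germs, and it implies that $C_c^\infty(X,V)$ is exact. A \emph{quasi-isomorphism} is a map with acyclic cone. Bounded homotopy equivalences are quasi-isomorphisms, and a short exact sequence which splits as a sequence of graded convenient vector spaces has a long exact sequence.

We write $\Hom^k(W,V)$ for the bounded $k$-linear maps from $W$ to $V$, and $W^\vee=\Hom^1(W,\R)$. A bounded set of multilinear forms on a Fr\'echet space is equicontinuous. For a space of sections, such a set therefore has a common compact support.

A \emph{filtered quasi-isomorphism} is a quasi-isomorphism on each graded piece of the Taylor filtration. Our filtrations are complete, so such a map is a quasi-isomorphism. A \emph{factorization algebra} is a prefactorization algebra whose augmented \v Cech complex for any Weiss cover is acyclic on each graded piece, as in \cite{CG2,Rab20}. Local functionals are treated as plain vector spaces.

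\subsection{Outline}
Section \ref{sec:systems} introduces bulk-boundary systems. Section \ref{sec:loc} proves Theorem \ref{C}, and Section \ref{sec:obs}, which is independent of it, proves Theorems \ref{A} and \ref{B}. Section \ref{sec:ex} contains examples. The two appendices supply the analysis.

\section{Classical Bulk-Boundary Systems}\label{sec:systems}

\subsection{Theories and boundary conditions}

\begin{definition}
A \textbf{BV theory} on $M$ consists of a graded bundle $E$, a fiberwise non-degenerate, graded antisymmetric, density-valued pairing of degree $-1$ on $E$, and polydifferential operators $\ell_k$, $k\ge1$, which make $\sE[-1]$ an $L_\infty$ algebra. We write $\ip{\cdot,\cdot}$ for the integrated pairing and $Q=\ell_1$. The brackets must be cyclic for $\ip{\cdot,\cdot}$ on sections with compact support in the interior.
\end{definition}

\begin{definition}\label{def:system}
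A graded subsheaf $\sF\subset\sE$ is \textbf{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $\sF$ contains all sections that vanish to infinite order on $\bM$.
\item[(A2)] For each open $U$ there is a continuous graded projection $\Pi:\sE(U)\to\sF(U)$ which restricts to a continuous operator on $\sE_c(U)$.
\item[(A3)] There are degree zero differential operators $\theta(\chi)$ preserving $\sF$, linear in $\chi\in C^\infty(M)$, such that $\theta(1)=1$ and $\theta(\chi)$ vanishes on any open set on which $\chi$ does.
\end{enumerate}
A \textbf{bulk-boundary system} is a BV theory together with an admissible $\sF$ that is closed under all the $\ell_k$ and on whose compactly supported sections the $\ell_k$ are cyclic.
\end{definition}

We regard $\ell=\sum_k\ell_k/k!$ as a formal vector field on $\sF$ and the pairing as a constant two-form $\omega$. Cyclicity says that $\ell$ preserves $\omega$.

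Now let $M$ be a manifold with boundary. On the collar, identify $E$ with the pullback of $E|_{\bM}$ in such a way that the pairing is independent of $t$. Put $\gamma_je=\partial_t^je|_{t=0}$.

\begin{definition}
Let $C$ be a graded bundle on $\bM$, and let $T=\sum_{j<m}T_j\gamma_j$, where the $T_j:\sE|_{\bM}\to\sC$ are degree zero differential operators. Suppose that $\sum_jT_jS_j=1$ for some differential operators $S_j:\sC\to\sE|_{\bM}$. We then call $\sF=\ker T$ a \textbf{local boundary condition}.
\end{definition}

Such an $\sF$ contains all sections which are $O(t^m)$. It need not be a $C^\infty_M$-module. The following operator compensates for this, and it is also the main tool in Section \ref{sec:loc}.

\begin{lemma}\label{lem:P}
On the collar, let $P_N=\prod_{j=1}^N\bigl(1-j^{-2}(t\partial_t)^2\bigr)$. There is a differential operator $P_N^*$ such that $\ip{P_Nu,v}=\ip{u,P_N^*v}$ whenever $u$ or $v$ has compact support. For all $u$ and $v$,
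\[
P_Nu=u|_{t=0}+O(t^{N+1}),\qquad P_N^*v=O(t^N).
\]
\end{lemma}

\begin{proof}
We have $P_N=p(t\partial_t)$, where $p(0)=1$ and $p(j)=0$ for integers $0<|j|\le N$. The operator $t\partial_t$ integrates by parts with no boundary term, and its adjoint is $-1-t\partial_t$. Hence $P_Nt^j=p(j)t^j$ and $P_N^*t^j=p(-1-j)t^j$. Neither operator lowers the order of vanishing at $t=0$.
\end{proof}

\begin{lemma}
Local boundary conditions are admissible.
\end{lemma}

\begin{proof}
(A1) is clear. Choose $\chi_U\in C^\infty(U)$ equal to $1$ near $U\cap\bM$, whose support lies in the collar and projects properly to $U\cap\bM$. Then $\Pi=1-\chi_U\sum_j\frac{t^j}{j!}S_jT$ satisfies (A2).

For (A3), consider the differential operators $\tilde T=\sum_jT_j\partial_t^j$ and $J=\chi_M\sum_j\frac{t^j}{j!}S_jP_m$. By Lemma \ref{lem:P}, $TJu=u|_{t=0}$. Put $\theta(\chi)=\chi-J\circ[\tilde T,\chi]$. Then $T\theta(\chi)e=\chi Te$, and the other requirements are immediate.
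\end{proof}

\subsection{Lagrangian boundary conditions}
The \emph{Green form} $G(e,f)=\ip{Qe,f}+(-1)^{|e|}\ip{e,Qf}$ is an integral over $\bM$, and it satisfies $G(Qe,f)=\pm G(e,Qf)$. Let $\sF=\ker T$ be a local boundary condition which is preserved by $Q$ and on which $G$ vanishes. Then $TQ=Q_CT$ for a differential operator $Q_C$ on $\sC$.

Let $\sB$ consist of the finite sums $f\mapsto\sum_j\int_{\bM}(b_j,\gamma_jf)$ with smooth coefficients $b_j$. Let $\sC^!$ denote the sections of $C^*\otimes\mathrm{Dens}_{\bM}$. Composing with $\Pi$ shows that the annihilator of $\sF_c$ in $\sB$ is $T^t\sC^!$. It is the image of the idempotent $T^tS^t$, where $S=(S_j)$. So the functionals on $\sF_c$ of the form $\ip{e,\cdot}+b$, with $e\in\sE$ and $b\in\sB$, make up
\[
\sF^!=\sE[1]\oplus\sB/T^t\sC^!.
\]
This is a complex under the transpose of $Q$, and it contains $\sF[1]$ as a subcomplex. The quotient
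\[
\sD=\sF^!/\sF[1]=\sC[1]\oplus\sB/T^t\sC^!
\]
lives on $\bM$. Its differential is a matrix of differential operators, and the component from the first summand to the second is $\pm G$.

\begin{definition}
The boundary condition is \textbf{Lagrangian} if $\sD$ has a contracting homotopy given by a column-finite matrix of differential operators on $\bM$.
\end{definition}

This expresses non-degeneracy of $\omega$ on $\sF$ up to homotopy. To relate it to the usual notion, call $\bM$ \textbf{non-characteristic} if on the collar
\[
Q|_{\sE^j}=\sigma_j\partial_t^{m_j}+(\text{terms of lower order in }\partial_t),
\]
where $m_j=m_{-j}$ and the $\sigma_j$ are bundle maps forming an exact complex along $\bM$. This holds whenever $(\sE,Q)$ is an elliptic complex in the usual sense, up to the boundary. The space $\sE_\partial$ in the next proof is a linear version of the boundary phase space of \cite{CMR}.

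\begin{proposition}\label{prop:lag}
Suppose that $\bM$ is non-characteristic. Let $\sF\subset\sF'$ be local boundary conditions preserved by $Q$. Assume that $\sF'$ is its own orthogonal for $G$, and that $\sF'/\sF$ is zero or contractible by differential operators. Then $\sF$ is Lagrangian.
\end{proposition}

\begin{proof}
All maps, splittings and contractions in this proof are matrices of differential operators on $\bM$. We use the fact that if two terms of a graded-split short exact sequence of complexes are contractible, then so is the third.

Let $\sJ=\sE|_{\bM}[[t]]$ be the complex of normal Taylor series. Choose complements $W^j$ to $\ker\sigma_j$ in $E^j|_{\bM}$, and put $\sA^j=t^{m_j}\sW^j[[t]]$. Exactness gives $E^j|_{\bM}=\sigma W^{j-1}\oplus W^j$. For $w\in\sW^{j-1}$, the series $Q(t^{a+m_{j-1}}w)$ is a non-zero multiple of $t^a\sigma w$ modulo $t^{a+1}$. Hence
\[
\sA^{j-1}\oplus\sW^j[[t]]\longrightarrow\sJ^j,\qquad (v,w)\longmapsto Qv+w,
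\]
is triangular with invertible bundle maps on the diagonal, and so is invertible. It follows that $\sK=\sA\oplus Q\sA$ is a contractible subcomplex and a graded summand of $\sJ$. The quotient $\sE_\partial=\sJ/\sK$ is $\bigoplus_{a<m_j}t^a\sW^j$ in degree $j$.

On $\sE^j\times\sE^{-j}$, the form $G$ pairs $\gamma_ae$ with $\gamma_bf$ only if $a+b<m_j$. If $a+b=m_j-1$, it does so by $\pm\ip{\sigma\gamma_ae,\gamma_bf}$. Thus $G$ annihilates $\sA$, and hence $\sK$. Since $\sigma_j$ and $\sigma_{-j}$ are transposes up to sign, $\ip{\sigma\,\cdot,\cdot}$ is non-degenerate on $W^j\times W^{-j}$. By triangularity again, $G$ is an isomorphism from $\sE_\partial$ to the annihilator $\sE_\partial^!\subset\sB$ of $\sK$.

Suppose first that $\sF=\sF'$. Since $\sF$ is its own orthogonal, $T$ vanishes on $\sK$, and $G$ carries the kernel of $T:\sE_\partial\to\sC$ onto its annihilator $T^t\sC^!$. So $G$ induces an isomorphism $\sC\to\sE_\partial^!/T^t\sC^!$. The cone of this isomorphism is a subcomplex of $\sD$, and the quotient is the transpose of $\sK$. Both are contractible, hence so is $\sD$.

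In general, $(\sF')^!/\sF[1]$ is an extension of $(\sF')^!/\sF'[1]$ by $(\sF'/\sF)[1]$, and is therefore contractible. It maps onto $\sD$ with kernel the transpose of $\sF'/\sF$, which is contractible as well.
\end{proof}

\subsection{Elliptic boundary conditions}
We allow Douglis--Nirenberg weights. Suppose that locally $E=\bigoplus E_w$ and $C=\bigoplus C_w$, with graded summands indexed by integers, and that the components of $Q$, $T$ and $Q_C$ from weight $w$ to weight $w'$ have order at most $w'-w$. The terms of order exactly $w'-w$ define the symbols $\sigma(Q)$, $\sigma(T)$ and $\sigma(Q_C)$, acting on complexified fibers.

\begin{definition}\label{def:ell}
The system is \textbf{elliptic} if near each point there are weights for which the following hold.
\begin{enumerate}
\item[(E1)] $(E_x,\sigma(Q)(\xi))$ is exact for $x\in M$ and $0\neq\xi\in T_x^*M$.
\item[(E2)] For $x\in\bM$ and $0\ne\xi'\in T_x^*\bM$, the map
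\[
\sigma(T)(\xi',D_t):\bigl(\mathcal S(\R_{\ge0})\otimes E_x,\ \sigma(Q)(\xi',D_t)\bigr)\longrightarrow\bigl(C_x,\ \sigma(Q_C)(\xi')\bigr)
\]
is a quasi-isomorphism. Here $\mathcal S$ denotes Schwartz functions and $D_t=-i\partial_t$.
\end{enumerate}
\end{definition}

If $\sigma(T)$ is surjective, (E2) says that its kernel is exact.

\begin{example}\label{ex:tnbft}
For a TNBFT, on the collar we have $E=E_\partial\boxtimes\Lambda^\bullet T^*[0,\epsilon)$ and $Q=Q_\partial+dt\,\partial_t$, where $(\sE_\partial,Q_\partial)$ is elliptic. The boundary condition is given by a Lagrangian subbundle $L\subset E_\partial$, and $C=E_\partial/L$. The boundary is non-characteristic with $m_j=1$, and $G$ is the symplectic pairing of $\sE_\partial$. So $\sF$ is Lagrangian by Proposition \ref{prop:lag}.

Weight $E_\partial$ according to the orders of $Q_\partial$, and give $dt$ weight $1$. Then (E1) holds. Since $\partial_t$ is bijective on $\mathcal S(\R_{\ge0})$, the source in (E2) is exact. Thus (E2) says that $\sE_\partial/\sL$, or equivalently its transpose $\sL$, is elliptic.
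\end{example}

\section{Local Action Functionals}\label{sec:loc}

Fix a bulk-boundary system with a local boundary condition, and an open set $U$. Let $\Loc_k$ be the space of $k$-linear forms on $\sF_c(U)$ which are finite sums of terms $\int D_1f_1\cdots D_kf_k\,d\mu$, with differential operators $D_i$ and a density $d\mu$. Let $\Ham_k\subset\Loc_k$ consist of those $F$ which, for every $i$, can be written
\[
F(f_1,\dots,f_k)=\ip{X_i(f_1,\dots,\widehat{f_i},\dots,f_k),f_i}
\]
with $X_i$ a polydifferential operator that takes arguments in $\sF$ to values in $\sF$. Put
\[
\sO_{loc}(U)=\prod_{k\ge1}\Loc_k^{\mathfrak S_k},\qquad \sO_{ham}(U)=\prod_{k\ge1}\Ham_k^{\mathfrak S_k}.
\]
The differential on $\sO_{loc}$ is the Lie derivative along $\ell$. For a TNBFT, this is the complex of reduced local functionals of \cite[\S3]{Rab20}, completed in the Taylor degree.

If we fix all arguments of $F\in\Loc_k$ but the $i$th and integrate by parts, we obtain an element of $\sF^!$. Call its class in $\sD$ the \emph{defect} $c_iF$. It lies in the complex $\sP$ of $(k-1)$-linear maps from $\sF$ to $\sD$ given by finitely many polydifferential operators followed by restriction to $\bM$. The maps $c_i:\Loc_k\to\sP$ commute with the differentials induced by $Q$, and $\Ham_k=\bigcap_i\ker c_i$. The main point is that the $k$ defects are independent.

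\begin{lemma}\label{lem:defect}
The map $(c_1,\dots,c_k):\Loc_k\to\sP^{\oplus k}$ is surjective.
\end{lemma}

\begin{proof}
By symmetry, it suffices to find, for $\Phi\in\sP$, an $F$ with $c_1F=\Phi$ and $c_iF=0$ for $i>1$. Write $\Phi=(\Phi',\Phi'')$, where $\Phi'$ takes values in $\sC$ and $\Phi''$ is represented by $\sum_j\int_{\bM}(b_j,\gamma_j\,\cdot)$. Use the pairing to regard the $b_j$ as $E$-valued. Extend $S_j\Phi'$ and $b_j$ to polydifferential operators $\tilde u_j$ and $\tilde b_j$ in $f_2,\dots,f_k$, defined on $U$ and supported in the collar. Let $r$ bound their orders and the indices $j$ that occur. Choose $N\ge r+m$, write $P=P_N$, and set
\[
F=\sum_j\ip{P\tilde u_j,\tfrac{t^j}{j!}f_1}-\sum_j\ip{P\tilde b_j,\partial_t^{j+1}f_1}.
\]

By Lemma \ref{lem:P}, $T\bigl(\sum_j\frac{t^j}{j!}P\tilde u_j\bigr)=\sum_jT_jS_j\Phi'=\Phi'$. Since $P\tilde b_j=b_j+O(t^{N+1})$, integrating by parts $j+1$ times produces just one boundary term:
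\[
-\ip{P\tilde b_j,\partial_t^{j+1}f_1}=\int_{\bM}(b_j,\gamma_jf_1)+(-1)^j\ip{\partial_t^{j+1}P\tilde b_j,f_1}.
\]
The section $\partial_t^{j+1}P\tilde b_j$ is $O(t^{N-j})$, so it lies in $\sF$. Hence $c_1F=\Phi$.

For $i>1$, move $P$ to the other side of each pairing. Then $F$ is a sum of pairings of $\tilde u_j$ or $\tilde b_j$ with sections which are $O(t^N)$. At most $r$ integrations by parts remove all derivatives from $f_i$. They produce no boundary terms, and they leave $f_i$ paired with a section which is $O(t^{N-r})$. This section lies in $\sF$, so $c_iF=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
An element $F\in\sO_{ham}(U)$ has a unique Hamiltonian vector field $X_F$, defined by $dF=\iota_{X_F}\omega$. The map $F\mapsto X_F$ is a bijection onto the formal polydifferential vector fields on $\sF$ which preserve $\omega$. These are closed under commutators and include $\ell$, and the Lie derivative of $F$ along $\ell$ has Hamiltonian vector field $\pm[\ell,X_F]$. So $\sO_{ham}$ is a subcomplex, and $\sO_{ham}[-1]$ is a dg Lie algebra. Its bracket is the BV bracket $\{F,F'\}=X_F(F')$ modulo constants. All of this commutes with restriction.

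By Lemma \ref{lem:defect}, we have an exact sequence of complexes
\[
0\longrightarrow\Ham_k\longrightarrow\Loc_k\longrightarrow\sP^{\oplus k}\longrightarrow0.
\]
Composition with a differential contracting homotopy of $\sD$ contracts $\sP$. So $\Ham_k\to\Loc_k$ is a quasi-isomorphism, and it remains one after taking $\mathfrak S_k$-invariants. These are the graded pieces of the inclusion.
\end{proof}

The proof identifies the Maurer--Cartan elements of $\sO_{ham}[-1]$ of order at least two with the deformations of the brackets $\ell_k$ among cyclic local brackets on $\sF$. On functionals with compactly supported coefficients, the bracket agrees modulo constants with the $P_0$ bracket of the next section.

\section{The Factorization Algebras of Observables}\label{sec:obs}

In Sections \ref{sec:constr} and \ref{sec:comp}, $(\sE,\sF)$ is any bulk-boundary system on a manifold with corners.

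\subsection{The construction}\label{sec:constr}

\begin{definition}
Let $\sO_k(U)=\Hom^k(\sF(U),\R)$. For $1\le i\le k$, let
\[
\Upsilon_{k,i}(U)=\Hom^{k-1}(\sF(U),\sF_c(U)[1]).
\]
It maps injectively to $\sO_k(U)$, by pairing the output with the $i$th argument. Let $\Gamma_k(U)$ be the fiber product of these $k$ maps, and let $\Gamma_0=\R$. Define
\[
\Obs(U)=\prod_{k\ge0}\sO_k(U)^{\mathfrak S_k},\qquad\Obt(U)=\prod_{k\ge0}\Gamma_k(U)^{\mathfrak S_k}.
\]
The differential is the Lie derivative along $\ell$. The structure maps are given by restriction of fields and multiplication of functions.
\end{definition}

These are the definitions of \cite{CG2,Rab20}. Each of $\sO_k$, $\Upsilon_{k,i}$ and $\Gamma_k$ is a bounded complex, with differential induced by $Q$.

\begin{lemma}\label{lem:split}
For $k\ge1$, the natural sequence of complexes
\begin{equation}\label{eq:split}
0\longrightarrow\Gamma_k\longrightarrow\sO_k\oplus\bigoplus_{i=1}^k\Upsilon_{k,i}\longrightarrow\sO_k^{\oplus k}\longrightarrow0,
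\end{equation}
whose last map is $(\Phi,(\Psi_i))\mapsto(\Phi-\Psi_i)_i$, is split exact on each $U$ as a sequence of graded convenient vector spaces.
\end{lemma}

\begin{proof}
The kernel is $\Gamma_k$ by definition, so we need a bounded section. Let $R_\nu$ be the smoothing operators of Lemma \ref{lem:smooth}, with $R_{-1}=0$. For $\Phi\in\sO_k(U)$, put
\[
A_i\Phi=\sum_{\nu\ge0}\Phi\circ\Bigl(R_\nu^{\otimes(i-1)}\otimes(R_\nu-R_{\nu-1})\otimes R_{\nu-1}^{\otimes(k-i)}\Bigr).
\]
Let $\Phi$ range over a bounded set, so that $|\Phi(f_1,\dots,f_k)|\le\prod_l q(f_l)$ for one continuous seminorm $q$. By Lemma \ref{lem:smooth}(i), the series converges and $A_i$ is a bounded operator on $\sO_k(U)$. The sum over $i$ telescopes, so $\sum_iA_i\Phi=\lim_\nu\Phi\circ R_\nu^{\otimes k}=\Phi$.

We claim that $A_i$ lifts to a bounded map into $\Upsilon_{k,j}(U)$ for every $j\ne i$. As a function of $f_j$, the $\nu$th term is $\lambda\circ R_\nu$ or $\lambda\circ R_{\nu-1}$ for a functional $\lambda$ that depends on the other arguments. Because the $i$th argument carries $R_\nu-R_{\nu-1}$, Lemma \ref{lem:smooth}(i) gives, for every $N$, a seminorm $q'$ with
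\[
|\lambda(f)|\le2^{-\nu N}q(f)\prod_{l\ne j}q'(f_l).
\]
By Lemma \ref{lem:smooth}(ii), the term equals $\ip{e_\nu,f_j}$, where $e_\nu\in\sF_c(U)$ is supported in a compact set depending only on $q$, and
\[
\|e_\nu\|_{C^s}\le C_s\,2^{\nu(a_s-N)}\prod_{l\neq j}q'(f_l).
\]
For each $s$, take $N>a_s$. Then $\sum_\nu e_\nu$ converges in $\sF_c(U)$, with the bounds required for the claim.

Given $(\Phi_1,\dots,\Phi_k)$, set $\Phi=\sum_jA_j\Phi_j$ and $\Psi_i=\sum_{j\ne i}A_j(\Phi_j-\Phi_i)$. By the claim, $\Psi_i\in\Upsilon_{k,i}(U)$. Moreover $\Phi-\Psi_i=\sum_jA_j\Phi_i=\Phi_i$. This is the desired section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
The algebraic structure is obtained as in \cite{CG2}. A function $I$ lies in $\Obt(U)$ exactly when $dI=\iota_{X_I}\omega$ for a formal vector field $X_I$ whose Taylor coefficients are bounded maps into $\sF_c(U)$. This vector field is unique. Define $\{I,J\}=X_I(J)$. Since $\ell$ and $X_I$ preserve $\omega$, Cartan's formulas give
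\[
X_{IJ}=\pm IX_J\pm JX_I,\qquad X_{\{I,J\}}=\pm[X_I,X_J],\qquad X_{\ell(I)}=\pm[\ell,X_I].
\]
Each right-hand side takes values in $\sF_c(U)$. For the last one, this is because the $\ell_k$ are local and preserve $\sF$. Hence $\Obt(U)$ is a $P_0$ algebra. Extension to a larger open set respects this structure, and observables from disjoint open sets Poisson commute.

It remains to check descent for a Weiss cover $\{U_a\}$ of $U$. Taylor degree $0$ is trivial. For $k\ge1$, by \eqref{eq:split} and exactness of $\mathfrak S_k$-invariants, it suffices to treat $\sO_k$ and $\Upsilon_{k,i}$. These are bounded complexes, so we may ignore $Q$. We adapt the partition of unity argument of \cite[Appendix A]{CG1}.

Consider a germ of a smooth family of cycles $(\Phi_I)$ in the augmented \v Cech complex, where $I$ runs over tuples of indices. It has finitely many non-zero components, all supported in one compact set $Z\subset U$. The sets $U_a^k$ cover $Z^k$. By the Lebesgue number lemma, there are finitely many $\chi_b\in C_c^\infty(U)$, with sum $1$ near $Z$, such that for each $\beta=(b_1,\dots,b_k)$ the supports of $\chi_{b_1},\dots,\chi_{b_k}$ lie in a single $U_{a(\beta)}$.

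On $\sO_k$, let $\Theta_\beta$ precompose the $l$th argument with $\theta(\chi_{b_l})$, for every $l$. On $\Upsilon_{k,i}$, do the same for $l\ne i$, and apply $\theta(\chi_{b_i})$ to the output. By (A3), $\Theta_\beta$ takes an element over $U_I$ to one over $U_{a(\beta)}\cap U_I$, and it commutes with the extension maps. Also $\sum_\beta\Theta_\beta$ fixes every $\Phi_I$. Hence the chain with components $\sum_{a(\beta)=a}\Theta_\beta\Phi_I$, indexed by $(a,I)$, has boundary $(\Phi_I)$.
\end{proof}

\subsection{The comparison theorem}\label{sec:comp}
Fix $U$, abbreviate $\sF=\sF(U)$ and $\sF_c=\sF_c(U)$, and let $\sN$ be the cone of \eqref{eq:lin}.

For a convenient vector space $V$, let $\sF^{[l]}(V)$ be the space of smooth $V$-valued sections of $E^{\boxtimes l}$ over $U^l$ which lie in $\sF$ in each variable. Let $\sF_c^{[l]}(V)$ consist of those with compact support. Continuous operators on smooth functions act on $V$-valued functions, because $C^\infty(Y,V)=\Hom^1(C^\infty(Y)^\vee,V)$ \cite[\S23]{KM}. Using (A2), a partition of unity and Seeley's extension operator \cite{Seeley}, we can therefore write these two spaces as retracts of $C^\infty(Y,V)$ and $C_c^\infty(Y,V)$, naturally in $V$, for a manifold $Y$ without boundary. Filtering by the degree in $E$, we conclude:
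\begin{equation}\label{eq:exact}
\text{if $V$ is a bounded acyclic complex, then $\sF^{[l]}(V)$ and $\sF^{[l]}_c(V)$ are exact.}
\end{equation}

\begin{lemma}\label{lem:param}
Suppose that $\sN$ is acyclic.
\begin{enumerate}
\item There are continuous operators $H,K$ on $\sF$ with $1=K+[Q,H]$, where $Kf(x)=\ip{\kappa(x,\cdot),f}$ for a kernel $\kappa\in\sF^{[1]}(\sF_c)$.
\item $\Hom^l(\sF,\sN)$ is acyclic for every $l\ge 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\sF^{[1]}(\sF^\vee)$ is $\Hom^1(\sF,\sF)$. By \eqref{eq:exact}, the map into it from $\sF^{[1]}(\sF_c[1])$ is an isomorphism on cohomology. Applying this to the identity operator gives (1).

For (2), let $\Phi$ be a cocycle in $C^\infty(X,\Hom^l(\sF,\sN))=\Hom^l(\sF,V)$, where $V=C^\infty(X,\sN)$ is again acyclic. We may assume that $\Phi$ has compact support in $X$. Its values then form a bounded set. Since $\sF_c$ injects into $\sF^\vee$, there is a compact $Z\subset U$ such that $\Phi$ vanishes whenever an argument vanishes near $Z$.

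Applying (1) in each argument shows that $\Phi$ is cohomologous to $\Phi\circ K^{\otimes l}$. The latter is given by pairing with
\[
w(y_1,\dots,y_l)=\pm\Phi\bigl(\kappa(\cdot,y_1),\dots,\kappa(\cdot,y_l)\bigr).
\]
A smooth family in $\sF_c$ locally has a common compact support. So $\kappa(\cdot,y)$ vanishes near $Z$ for $y$ outside a compact set, and $w\in\sF_c^{[l]}(V)$. The pairing is an injective cochain map $\sF_c^{[l]}(V)[l]\to\Hom^l(\sF,V)$. Hence $w$ is a cocycle, and it is a coboundary by \eqref{eq:exact}. So is $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
In Taylor degree one, the inclusion is \eqref{eq:lin}. This proves necessity.

Conversely, suppose that $\sN$ is acyclic. The cone of $\Upsilon_{k,i}\to\sO_k$ is $\Hom^{k-1}(\sF,\sN)$, so this map is a quasi-isomorphism by Lemma \ref{lem:param}. Map \eqref{eq:split} to the sequence in which each $\Upsilon_{k,i}$ is replaced by $\sO_k$. The new sequence is split exact with kernel $\sO_k$. By the five lemma, $\Gamma_k\to\sO_k$ is a quasi-isomorphism. Now take $\mathfrak S_k$-invariants.
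\end{proof}

\begin{lemma}\label{lem:local}
If \eqref{eq:lin} is a quasi-isomorphism on all finite intersections of members of an open cover of $U$, then it is one on $U$. In particular, regularity is a local condition.
\end{lemma}

\begin{proof}
For $k=1$, the descent argument above applies to every open cover. It identifies $\Gamma_1(U)$ and $\sO_1(U)$ with their \v Cech complexes.
\end{proof}

\subsection{Elliptic systems}
The next two results prove Theorem \ref{B}.

\begin{theorem}\label{thm:ell}
An elliptic system is regular if and only if $\sD_c(U)$ is acyclic for all $U$ subordinate to some open cover of $M$. In particular, an elliptic Lagrangian system is regular.
\end{theorem}

\begin{proof}
Factor \eqref{eq:lin} as $\sF_c(U)[1]\to\sF_c^!(U)\to\sF(U)^\vee$. By (A2), the first map is a graded-split injection, and its cokernel is $\sD_c(U)$. By Lemma \ref{lem:bdm}, the second map is a quasi-isomorphism whenever $U$ lies in a chart on which weights have been chosen. Now apply Lemma \ref{lem:local}.
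\end{proof}

\begin{proposition}\label{prop:sharp}
Let $M=\R^{n-1}\times\R_{\ge0}$. Suppose that the pairing and the operators $Q,T,Q_C,S_j$ have constant coefficients, and that $Q,T,Q_C$ equal their principal parts for some weights. If the system is regular, then it is elliptic.
\end{proposition}

\begin{proof}
We complexify. By Lemma \ref{lem:local}, the linearized system is regular on every torus $\R^n/\Lambda$ and on every $(\R^{n-1}/\Lambda)\times\R_{\ge0}$, where $\Lambda$ is a lattice. On these manifolds, Lemma \ref{lem:param} gives $1=K+[Q,H]$.

Suppose that (E1) fails at $\xi$. Choose a cocycle $u$ of the symbol complex and a functional $v$ which kills coboundaries and has $v(u)=1$. Choose a torus on which $e^{ix\xi}$ is defined. Rescale according to the weights, multiplying the component of weight $w$ by $\lambda^w$. For integers $\lambda\ge1$, this gives cocycles $u_\lambda$ of frequency $\lambda\xi$, and functionals $v_\lambda$ which kill coboundaries and have $v_\lambda(u_\lambda)=1$. Both families grow polynomially in $\lambda$. Since $K$ has a smooth kernel, $Ku_\lambda=O(\lambda^{-\infty})$. This contradicts $1=v_\lambda(Ku_\lambda)$.

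Now suppose that (E1) holds and (E2) fails at $\xi'$. Lemma \ref{lem:harm} gives a cocycle $u$ of the mapping cone in (E2), and a functional $v$ which kills coboundaries, has $v(u)=1$, and decreases rapidly in $t$. The map $\sigma(T)$ is surjective, because the $S_j$ have constant coefficients. So we may take $u$ in its kernel.

Choose $\Lambda$ so that $e^{ix'\xi'}$ descends to $\R^{n-1}/\Lambda$. Rescale as before, now also replacing $t$ by $\lambda t$. We get cocycles $u_\lambda\in\sF$ of tangential frequency $\lambda\xi'$, and functionals $v_\lambda$ with $v_\lambda\circ Q=0$ on $\sF_c$. If $\chi(t)$ is a compactly supported cutoff equal to $1$ near $0$, then
\[
v_\lambda(\chi u_\lambda)=v_\lambda(\chi Ku_\lambda)+v_\lambda([\chi,Q]Hu_\lambda).
\]
The left side tends to $1$. The first term on the right is $O(\lambda^{-\infty})$, because $u_\lambda$ oscillates tangentially. So is the second, because $Hu_\lambda$ grows polynomially in each seminorm, while $v_\lambda$ is $O(\lambda^{-\infty})$ on the support of $d\chi$. This is a contradiction.
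\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The Scalar Field}
On a Riemannian manifold with boundary, let $\sE=C^\infty_M\oplus C^\infty_M[-1]$, with $Q$ the Laplacian plus a mass term, and with higher brackets given by any potential. Impose on the field $\phi$ either the Dirichlet condition or a Robin condition $\partial_t\phi=a\phi$, where $\partial_t$ is normal along $\bM$. Impose nothing on the antifield. All brackets take values in antifields, so they preserve $\sF$, and they are cyclic.

Either condition is its own orthogonal for Green's form, so Proposition \ref{prop:lag} applies. Condition (E2) says that $|\xi'|^2-\partial_t^2$ is bijective from Schwartz functions with $u(0)=0$, respectively $u'(0)=0$, to all Schwartz functions, which is true. Hence the system is regular, and Theorem \ref{C} applies to it.

\subsection{Yang--Mills Theory}
Let $M$ be an oriented Riemannian manifold with boundary, and let $\fg$ be a Lie algebra with an invariant non-degenerate symmetric pairing. Identify antifields with forms by the Hodge star. The fields $(c,A,j,c^*)$ then form the complex
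\[
\Omega^0\otimes\fg\xrightarrow{\ d\ }\Omega^1\otimes\fg\xrightarrow{\ d^*d\ }\Omega^1\otimes\fg\xrightarrow{\ d^*\ }\Omega^0\otimes\fg
\]
in degrees $-1,0,1,2$. It is elliptic with weights $0,1,3,4$. Up to signs, $\ell$ has components $\frac12[c,c]$, $d_Ac$, $d_A^*F_A+[c,j]$ and $d_A^*j+[c,c^*]$. Let $\partial_t$ be normal along $\bM$, write $i_t$ for contraction with it, and write $\iota^*$ for pullback to $\bM$. Consider the following conditions on $\bM$:
\begin{align*}
\text{(Dirichlet)}\quad&c=0,\quad\iota^*A=0;\\
\text{(Neumann)}\quad&\partial_tc=0,\quad i_tA=0,\quad i_tdA=0,\quad i_tj=0.
\end{align*}

\begin{proposition}
Both conditions define elliptic Lagrangian bulk-boundary systems.
\end{proposition}

\begin{proof}
The Dirichlet condition is clearly preserved by $\ell$. The Neumann condition implies $i_tF_A=0$ on $\bM$. It follows that $i_td_A^*F_A=0$ there, since $\iota^*d_A{*F_A}=d_A\iota^*{*F_A}$. We also have $i_td_Ac=0$ and $i_td(d_Ac)=i_t([dA,c]-[A,dc])=0$ on $\bM$. The remaining terms are immediate, so this condition is preserved as well. The boundary terms in the variation of the BV action pair $\iota^*\delta A$ with $i_tF_A$, and $\delta c$ with $i_tj$. They vanish in both cases, which gives cyclicity.

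Linearizing these terms gives $G$. The Dirichlet condition is its own orthogonal. So is the condition $\sF'$ defined by $i_tdA=0$ and $i_tj=0$. The quotient of $\sF'$ by the Neumann fields is the two-term complex formed by the boundary values of $\partial_tc$ and $i_tA$, and its differential is the identity. Hence both conditions are Lagrangian by Proposition \ref{prop:lag}.

In both cases $\sigma(T)$ is surjective, so for (E2) we show that its kernel is exact. On Schwartz functions, we now have $d=i\xi'\wedge{}+dt\,\partial_t$ and $\Delta=dd^*+d^*d=|\xi'|^2-\partial_t^2$. There are four degrees to check.
\begin{itemize}
\item If $dc=0$, then $c=0$.
\item If $d^*dA=0$, integration by parts gives $dA=0$. Then $A=dc$, where $c$ is the contraction of $A$ with $\xi'/(i|\xi'|^2)$. This $c$ satisfies the boundary condition.
\item If $d^*j=0$, solve $\Delta A=j$. In the Dirichlet case, impose Dirichlet conditions on the tangential components of $A$ and a Neumann condition on the normal one. In the Neumann case, do the reverse. Then $\Delta d^*A=0$. At $t=0$ we have $d^*A=0$ in the first case, and $\partial_td^*A=i_t(j-d^*dA)=0$ in the second. Hence $d^*A=0$ and $j=d^*dA$.
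\item Any $c^*$ equals $d^*du$, where $\Delta u=c^*$ and $u'(0)=0$. \qedhere
\end{itemize}
\end{proof}

\subsection{A Non-Regular Condition for Chern--Simons Theory}\label{sec:CS}
Take abelian Chern--Simons theory $\sE=\Omega^\bullet[1]$ on $\R^2_{x,y}\times\R_{\ge0}$. Let $L$ be spanned by $dx$ and $dx\wedge dy$. It is preserved by $d$, it is Lagrangian, and it has the Lagrangian complement spanned by $1$ and $dy$. Thus it is a boundary condition as defined in \cite{Rab20}.

Ghosts in $\sF$ vanish on the boundary, so the linear observable $A\mapsto A_x(0,0,0)$ is a cocycle. On the closed fields $a(x)\,dx\in\sF$, it takes the value $a(0)$. On the same fields, coboundaries vanish, and an element of $\sF_c$ gives $\int a g\,dx$ for some smooth $g$. Hence this class is not in the image of \eqref{eq:lin}. Since the theory is free, $\Obt\to\Obs$ is not a quasi-isomorphism. Theorems \ref{A}(1) and \ref{C} still apply.

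\subsection{BF Theory with Corners}
Let $M$ be an oriented manifold with corners, and label each boundary face $A$ or $B$. In
\[
\sE=\Omega^\bullet\otimes\fg[1]\oplus\Omega^\bullet\otimes\fg^*[n-2],
\]
require the first summand to pull back to zero on the $B$ faces, and the second on the $A$ faces. The brackets preserve these conditions, and they are cyclic by Stokes' theorem. Axiom (A1) is clear, and (A3) holds with $\theta(\chi)=\chi$. For (A2), on a coordinate box take the product over the relevant faces of the commuting operators $1-\mathrm{pr}^*\iota^*$, where $\mathrm{pr}$ is the projection to the face. Patch these with a partition of unity.

This system is regular. By Lemma \ref{lem:local}, it is enough to consider coordinate boxes. If a box meets a $B$ face, integration in the coordinate normal to that face contracts both the first summand of $\sF$ and the second summand of $\sF_c$. If it meets none, the usual Poincar\'e homotopies retract these two complexes onto shifts of $\fg$ and $\fg^*$, which are perfectly paired. The same argument applies with the roles of the summands exchanged.

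\appendix
\section{Smoothing Operators}

We use a one-sided mollifier with vanishing moments, as in \cite{Rychkov}.

\begin{lemma}\label{lem:smooth}
Let $\sF$ be admissible and $U$ open. There are continuous degree zero operators $R_\nu$ on $\sF(U)$, $\nu\ge0$, such that the following hold for every continuous seminorm $q$.
\begin{enumerate}
\item[(i)] For each $N$ there is a continuous seminorm $q'$ with $q(f-R_\nu f)\le2^{-\nu N}q'(f)$ for all $\nu$ and $f$.
\item[(ii)] There are a compact $Z\subset U$ and constants $a_s,C_s$ such that every functional $\lambda$ with $|\lambda|\le q$ satisfies $\lambda\circ R_\nu=\ip{e,\cdot}$, where $e\in\sF_c(U)$ is supported in $Z$ and $\|e\|_{C^s}\le C_s2^{\nu a_s}$ for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The entire function $e^{z^2}\sin(\pi z)/(\pi z)$ decreases rapidly in every vertical strip. It therefore equals $\int g(u)e^{zu}\,du$ for a real smooth $g$ whose derivatives all decay faster than any exponential. Put $\psi(t)=g(\log t)/t$ for $t>0$ and $\psi(t)=0$ otherwise. Then $\psi$ is a Schwartz function, and $\int t^j\psi\,dt=\delta_{j0}$ for integers $j\ge0$. Let $\varphi(z)=\prod_{l=1}^n\psi(z_l)$.

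Choose a locally finite cover of $U$ by relatively compact charts in $[0,\infty)^p\times\R^{n-p}$ over which $E$ is trivialized. Choose a subordinate partition of unity $\chi_\alpha$, and compactly supported cutoffs $\chi_\alpha'$ equal to $1$ on the support of $\chi_\alpha$. Define
\[
R_\nu^0f(x)=\sum_\alpha\chi'_\alpha(x)\int\varphi(z)\,(\chi_\alpha f)(x+2^{-\nu}z)\,dz,\qquad R_\nu=\Pi R_\nu^0.
\]
The integrals make sense because $\varphi$ is supported in the positive orthant. By continuity, $q\circ\Pi$ is bounded by a $C^r$ seminorm on a compact set, which meets only finitely many charts. Since $f-R_\nu f=\Pi(f-R_\nu^0f)$, Taylor's formula and the moment conditions give (i).

The kernel of the $\alpha$th term is $2^{\nu n}\chi_\alpha'(x)\varphi(2^\nu(y-x))\chi_\alpha(y)$. Each of its derivatives is bounded by a power of $2^\nu$. It vanishes to infinite order when $y$ lies on a boundary face $y_l=0$, since then $y_l-x_l\le0$. Applying $\lambda\circ\Pi$ in the variable $x$ gives the section $e$ of (ii), which lies in $\sF$ by (A1).
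\end{proof}

\section{Parametrices for Elliptic Boundary Conditions}

We use the following standard facts about properly supported operators in Boutet de Monvel's calculus \cite{BdM,Grubb,RS}. Such operators act on pairs consisting of a section over $M$ and a section over $\bM$. We normalize orders so that operators of order and class zero act on $L^2_{loc}$.
\begin{enumerate}
\item[(B1)] The operators act continuously on smooth sections and are closed under composition. Their interior and boundary principal symbols are multiplicative. Operators of order and class zero are closed under adjoints, compatibly with symbols.
\item[(B2)] An operator with both symbols invertible has an inverse modulo the ideal of regularizing operators. These are the finite sums $k+\sum_jk_j\gamma_j$, where $k$ and the $k_j$ have smooth kernels. For an operator of order and class zero with invertible interior symbol, the boundary symbol is Fredholm on $L^2$, its kernel consists of Schwartz functions, and it is bijective on Schwartz functions if it is so on $L^2$.
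\item[(B3)] For each integer $s\ge0$ there is an order-reducing operator of order $s$ on sections over $M$. It has scalar invertible symbols, and a parametrix of order $-s$ and class zero. Its boundary symbol maps $H^s(\R_{>0})$ bijectively to $L^2(\R_{>0})$.
\item[(B4)] Every operator is a finite sum of terms $AD$ and $A\gamma_j$, where $D$ is a differential operator and the transpose of $A$ lies in the calculus. The same holds for boundary symbols.
\end{enumerate}

Let $U$ lie in a chart on which weights have been chosen and (E1) holds, and complexify all bundles. Let $\sG=\sE(U)\oplus\sC(U\cap\bM)[-1]$, with differential $\mathsf D(e,c)=(Qe,Te-Q_Cc)$. Condition (E2) says that the boundary symbol complex of $\mathsf D$ is exact on Schwartz functions. The following construction is the usual one for complexes; see \cite{RS} and \cite[\S5]{SS}. We repeat it because we need it locally.

Fix an integer $s$ larger than all the weights. Let $\mathsf L$ act on $\sE_w$ by an order-reducing operator of order $s-w$, and on $\sC_w$ by an elliptic scalar pseudodifferential operator of order $s-w-\frac12$. Let $\mathsf L^{-1}$ be a parametrix. Then $\mathsf D_0=\mathsf L\mathsf D\mathsf L^{-1}$ has order and class zero, its square is regularizing, and its symbol complexes are isomorphic to those of $\mathsf D$. Put $\Delta=\mathsf D_0\mathsf D_0^*+\mathsf D_0^*\mathsf D_0$. By (E1), the interior symbol of $\Delta$ is invertible.

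\begin{lemma}\label{lem:harm}
If (E2) holds at $(x,\xi')$, then the boundary symbol of $\Delta$ is invertible there. If it fails, the boundary symbol complex of $\mathsf D$ has a cocycle $u$ and a functional $v$ with $v(u)=1$ which vanishes on coboundaries. On $\mathcal S(\R_{\ge0})\otimes E_x$, the functional $v$ is a Schwartz density plus finitely many derivatives of the delta function at $0$.
\end{lemma}

\begin{proof}
By (B2), the boundary symbol of $\Delta$ is a self-adjoint Fredholm operator. Its kernel consists of Schwartz cocycles orthogonal to all coboundaries. Under (E2) the kernel therefore vanishes, and the symbol is invertible. Conversely, if the kernel vanishes, the inverse symbol commutes with the differential and yields a contraction, so (E2) holds.

If (E2) fails, take a homogeneous unit vector $u_0$ in the kernel. Put $u=\sigma(\mathsf L)^{-1}u_0$ and $v=(\sigma(\mathsf L)\,\cdot\,,u_0)_{L^2}$. The form of $v$ follows from (B4).
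\end{proof}

\begin{lemma}\label{lem:bdm}
If (E1) and (E2) hold on $U$, then $\sF_c^!(U)\to\sF(U)^\vee$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:harm} and (B2), $\Delta$ has a parametrix $\Delta^{-1}$. Modulo regularizing operators, $\mathsf D_0$ commutes with $\Delta$, and hence with $\Delta^{-1}$. So $\mathsf H=\mathsf L^{-1}\mathsf D_0^*\Delta^{-1}\mathsf L$ satisfies $[\mathsf D,\mathsf H]=1-\mathsf K$, with $\mathsf K$ regularizing and properly supported.

Let $\sG_c^!\subset\sG^\vee$ be the direct sum of $\sE_c[1]$, $\sB_c$ and $\sC_c^![1]$. Applying (B4) to $\mathsf H$ and to the operators $\gamma_j\mathsf H$, we see that $\mathsf H^t$ acts boundedly on $\sG_c^!$. The transpose $\mathsf K^t$ maps $\sG^\vee$ boundedly into $\sG^!_c$. Thus $\mathsf K^t$ is a homotopy inverse of $\sG_c^!\to\sG^\vee$.

Finally, $T$ is split surjective with kernel $\sF$. So the restriction maps $\sG_c^!\to\sF_c^!(U)$ and $\sG^\vee\to\sF(U)^\vee$ are graded-split surjections. Their kernels are the cones of the identity on $\sC_c^!$ and on $\sC^\vee$, so both maps are quasi-isomorphisms. The lemma follows over $\mathbb C$, and hence over $\R$.
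\end{proof}

\end{document}
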